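# A short proof of Ogata's instability theorem, valid at every coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Ogata proved that the non-equilibrium steady state of free lattice fermions is macroscopically unstable under weak coupling to a finite quantum system. We give a short proof that uses no Liouvillean, modular theory or perturbation theory. It works for every nonzero coupling constant and for form factors that are only square integrable. The argument rests on one resolvent identity and on the classical fact that a Herglotz function cannot have boundary value zero on a set of positive measure. We also give a short proof of Ogata's companion theorem on return to equilibrium, with a better threshold.

## 1. Introduction

### 1.1 The model

Inner products are antilinear in the first argument. Let $\mathfrak h=L^2([-\pi,\pi),dk)$, and let $h$ be multiplication by
$$\varepsilon(k)=\cos k-\gamma,\qquad |\gamma|<1.$$
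The algebra of observables is $\mathcal O=M_d\otimes \mathrm{CAR}(\mathfrak h)$, where $M_d$ denotes the complex $d\times d$ matrices. Fix self-adjoint $H_S,Y\in M_d$, a form factor $f\in\mathfrak h$, and $\lambda\in\mathbb R$.

We realize $\mathcal O$ on $\mathbb C^d\otimes\mathcal F(\mathfrak h)$, where $\mathcal F$ is the fermionic Fock space, and put
$$H_0=H_S+d\Gamma(h),\qquad V=\lambda Y\big(a(f)+a^*(f)\big),\qquad H=H_0+V.$$
The dynamics is $\alpha_t(A)=e^{itH}Ae^{-itH}$. By the Dyson series, $\Gamma_t=e^{itH}e^{-itH_0}$ belongs to $\mathcal O$ and is norm differentiable, with $\Gamma_0'=iV$. The Fock realization serves only to define operators. States on $\mathcal O$ need not be normal in it.

Let $\omega_\rho$ be the gauge-invariant quasi-free state with
$$\omega_\rho(a^*(g)a(u))=\langle u,\rho g\rangle,\qquad \rho(k)=\big(1+e^{\beta_\pm\varepsilon(k)}\big)^{-1}\quad\text{for }\pm k>0 .$$
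This is the steady state of a chain whose two halves start at inverse temperatures $\beta_+$ and $\beta_-$ [AH, AP].

A state is *$\omega$-normal* if it is given by a density matrix in the GNS representation of $\omega$. Following [O], we call $\omega_\rho$ *macroscopically unstable under $V$* if the following holds for every state $\omega_S$ on $M_d$, with $\omega=\omega_S\otimes\omega_\rho$: no weak-$*$ limit point of $T^{-1}\int_0^T\omega\circ\alpha_t\,dt$, as $T\to\infty$, is $\omega$-normal. All such limit points are $\alpha$-invariant.

### 1.2 Known results

Ogata's Assumptions 2.1–2.4 in [O] imply the three conditions below. Here $d\ge2$, as is implicit in [O].

* **(O1)** For some $0<v<1$, $f$ is supported in $\{\sin^2k\ge v\}$. Also $f\in D(p)$, where $p$ generates the dilations of $\tan(k/2)$. In particular $f\in H^1$ and $ipf=f'\sin k+\frac12 f\cos k$.
* **(O2)** $H_S$ has simple eigenvalues $E_1<\dots<E_d$. In an orthonormal eigenbasis $(\varphi_n)$, $Y_{mn}\ne0$ for $m\ne n$.
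* **(O3)** There is $a_0>0$ such that, for all $m\neq n$, some $k\in(0,\pi)$ satisfies $\varepsilon(k)=E_n-E_m$ and $|f(\pm k)|\ge a_0$.

Her assumptions also include $f\in D(p^3)$ and further golden rule conditions, which we do not need.

Her main theorem [O, Theorem 2.3] says that if $\beta_+\ne\beta_-$, then $\omega_\rho$ is macroscopically unstable under $V$ for $0<|\lambda|<\lambda_1$. Suppose that $\beta_0<\beta_\pm<\beta_1$ and $\|f\|,\|pf\|\le b$. Then her threshold $\lambda_1$ is of order $v^{50/9}$ as $v\to0$, and of order $|\beta_+-\beta_-|^{200/11}$ as $\beta_+-\beta_-\to0$.

Her companion result [O, Theorem 2.4] is return to equilibrium in the ergodic mean when $\beta_+=\beta_-$, again with $\lambda_1$ of order $v^{50/9}$. Both proofs follow Merkli [M]. They use a conjugate operator for the Liouvillean, a Feshbach reduction, a positive commutator estimate and a virial theorem.

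I know of no other proof of Ogata's theorem. For related models with several reservoirs, absence of normal invariant states was proved by complex deformation [JP, MMS] and by Mourre theory [DJ]. Simpler approaches to return to equilibrium were given by Fröhlich and Merkli [FM], using virial theorems, and by De Roeck and Kupiainen [DK], using a polymer expansion. All these results require small coupling, as do the statements in the recent survey [DJP2, §18.3]. For quasi-free dynamics, one-particle scattering theory gives non-perturbative criteria for strictly positive entropy production [AJPP, N]. The present dynamics is in general not quasi-free.

### 1.3 What is new

**Theorem A.** *Let $\beta_+\ne\beta_-$. Assume that*

1. *$f\in\mathfrak h$ satisfies $f(k)f(-k)\ne0$ on a set of positive measure;*
2. *no eigenvector of $H_S$ lies in $\ker Y$.*

*Then, for every $\lambda\ne0$ and every state $\omega_S$ on $M_d$, no $\alpha$-invariant state is $\omega_S\otimes\omega_\rho$-normal. In particular, $\omega_\rho$ is macroscopically unstable under $V$.*

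Under (O1) the function $f$ is continuous, so (O3) gives condition 1. Condition 2 follows from (O2). Thus Theorem A gives Ogata's main theorem with $\lambda_1=\infty$, which covers both of her threshold estimates.

Condition 2 is necessary. Suppose that a unit eigenvector $\varphi$ of $H_S$ lies in $\ker Y$. Then $e^{-itH}$ and $e^{-itH_0}$ agree on $\varphi\otimes\mathcal F(\mathfrak h)$, so $\langle\varphi,\cdot\,\varphi\rangle\otimes\omega_\rho$ is invariant.

**Theorem B.** *Let $\beta_+=\beta_-=\beta\in(0,\beta_1]$. There is an $(\alpha,\beta)$-KMS state $\omega_V$ that is $\omega_S\otimes\omega_\rho$-normal for every faithful $\omega_S$.*

*Assume (O1)–(O3) and $\|f\|,\|pf\|\le b$. There is $\kappa>0$, depending only on $H_S,Y,a_0,b,\beta_1$, such that for $0<|\lambda|<\kappa v^2$,*
$$\lim_{T\to\infty}\frac1T\int_0^T\eta(\alpha_t(A))\,dt=\omega_V(A)$$
*for every $\omega_V$-normal state $\eta$ and every $A\in\mathcal O$.*

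The existence of $\omega_V$ is Araki's theorem, as in [O]. Since $v^2\ge v^{50/9}$, Theorem B contains [O, Theorem 2.4].

Section 2 is the whole proof of Theorem A. The idea is that the momenta $k$ and $-k$ have the same energy but different occupation numbers. In a normal invariant state, this forces the amplitude for elastic reflection $k\to-k$ to vanish. That amplitude is a nonzero multiple of the boundary value of a Herglotz function, which gives a contradiction. Section 3 is independent of Section 2 and proves Theorem B.

**Borrowed ideas.** Multiplying fermion fields by the parity operator is the Klein transformation. Lemma 2 is a version of the equation-of-motion formula that expresses a $T$-matrix through an impurity Green function; see [L], and [MW] for related formulas out of equilibrium. The principle that stability forces equilibrium goes back to [HKT].

Section 3 uses the pull-through formula and the fact that asymptotic annihilation operators kill eigenvectors, both standard in field-theoretic scattering theory. The plan of showing that a kernel vector lies close to the vacuum sector appears in [M, FM].

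## 2. Proof of Theorem A

Besides the spectral theorem and Lebesgue's differentiation theorem, we use one classical fact [GT, Theorem 2.2].

> **Boundary uniqueness.** If $G$ maps the open upper half-plane holomorphically into itself, then $\{E\in\mathbb R:\lim_{\delta\downarrow0}G(E+i\delta)=0\}$ has Lebesgue measure zero.

This is Fatou's theorem on the existence of finite boundary values, applied to $-1/G$.

### 2.1 The equation of motion

Let $\Theta$ be the parity operator on $\mathcal F(\mathfrak h)$. It is a self-adjoint unitary that commutes with $M_d$ and $H_0$ and anticommutes with every $a(g)$ and $a^*(g)$.

Put $\mathcal X=\mathcal O\Theta=\Theta\mathcal O$. This norm-closed space is stable under adjoints and under multiplication by $\mathcal O$. The product of two of its elements lies in $\mathcal O$. Since $\Gamma_t\in\mathcal O$, the formula $\alpha_t(X)=e^{itH}Xe^{-itH}$ defines a group of isometries of $\mathcal X$ with norm-continuous orbits.

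Define elements of $\mathcal X$ by
$$B(g)=a^*(g)\Theta,\qquad Z=Z^*=\lambda Y\Theta .$$
Then $\|B(g)\|=\|g\|$. For $u,g\in\mathfrak h$ and $D\in M_d$, the anticommutation relations give
$$\{B(u)^*,B(g)\}=\langle u,g\rangle,\qquad \{Z,B(g)\}=0, \tag{1}$$
$$[a(u),B(g)]=\langle u,g\rangle\Theta,\qquad [a^*(u),B(g)]=[D,B(g)]=0. \tag{2}$$
In particular $[V,B(g)]=\langle f,g\rangle Z$. Since $\alpha_t(B(g))=\Gamma_tB(e^{ith}g)\Gamma_t^*$, we obtain, in norm,
$$\frac{d}{dt}\alpha_t(B(g))\Big|_{t=0}=i\big(B(hg)+\langle f,g\rangle Z\big). \tag{3}$$

### 2.2 What normality gives

Write $\omega=\omega_S\otimes\omega_\rho$.

**Lemma 1.** *If $\eta$ is $\omega$-normal and $g_n\to0$ weakly in $\mathfrak h$, then*
$$\sup_{X\in\mathcal X,\ \|X\|\le1}\Big|\eta\Big(B\big((1-\rho)g_n\big)X-XB(\rho g_n)\Big)\Big|\longrightarrow0 .$$

*Proof.* First, for all $A\in\mathcal O$ and $g\in\mathfrak h$,
$$\omega\big(a^*((1-\rho)g)\,A\big)=\omega\big(A\,a^*(\rho g)\big). \tag{4}$$
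For $A=a(u)$ both sides equal $\langle u,\rho(1-\rho)g\rangle$, and for $A=a^*(u)$ both vanish. Wick's rule extends the identity to odd monomials in the fields. For even monomials both sides vanish. A matrix factor multiplies both sides by the same number, so (4) follows by linearity and density.

Now write $X=\Theta A$. Since $\omega(\Theta\,\cdot\,\Theta)=\omega$, identity (4) becomes
$$\omega\big(B((1-\rho)g)X-XB(\rho g)\big)=0\qquad(X\in\mathcal X). \tag{5}$$

Next, if $u_n\to0$ weakly, then $\|[A,B(u_n)]\|\to0$ for every $A\in\mathcal O$. This holds for generators by (2), for polynomials by the Leibniz rule, and in general by density, since $(u_n)$ is bounded.

Consider a functional $\eta=\omega(A^*\cdot A)$ with $A\in\mathcal O$. Commute $A^*$ past $B((1-\rho)g_n)$, and $A$ past $B(\rho g_n)$. The error tends to zero uniformly in $\|X\|\le1$. What remains is (5) with $A^*XA$ in place of $X$, which is zero.

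Every $\omega$-normal state is a norm limit of finite sums of such functionals. Since $(g_n)$ is bounded, the conclusion passes to the limit. ∎

### 2.3 What invariance gives

Let $\eta$ be an $\alpha$-invariant state. Equip $\mathcal X$ with the positive semidefinite form
$$(X,X')=\eta(X^*X'+X'X^*).$$
Let $\mathcal K$ be the Hilbert space obtained by dividing out null vectors and completing. We denote an element of $\mathcal X$ and its class in $\mathcal K$ by the same letter. The symbol $\|X\|$ still means the operator norm, so $(X,X)\le2\|X\|^2$.

By invariance, $\alpha_t$ induces a strongly continuous unitary group $e^{itK}$ on $\mathcal K$. The form $\eta(X'X^*)$ is positive, invariant, and dominated by the inner product. Hence
$$(X,RX')=\eta(X'X^*)$$
defines an operator $0\le R\le1$ that **commutes with $e^{itK}$**. From the definitions,
$$\big(X,\,RB(g)-B(\rho g)\big)=\eta\Big(B\big((1-\rho)g\big)X^*-X^*B(\rho g)\Big). \tag{6}$$

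By (1) and (3), $B(g)$ lies in the domain of $K$, and
$$(B(u),B(g))=\langle u,g\rangle,\qquad (Z,B(g))=0,\qquad KB(g)=B(hg)+\langle f,g\rangle Z. \tag{7}$$
For nonreal $\zeta$, put
$$G(\zeta)=\big(Z,(K-\zeta)^{-1}Z\big).$$

**Lemma 2.** *For $u,g\in\mathfrak h$ and nonreal $\zeta$,*
$$\big(B(u),(K-\zeta)^{-1}B(g)\big)=\langle u,(h-\zeta)^{-1}g\rangle+G(\zeta)\,\langle u,(h-\zeta)^{-1}f\rangle\,\langle f,(h-\zeta)^{-1}g\rangle .$$

*Proof.* Apply the last identity of (7) to $(h-\zeta)^{-1}g$. This gives
$$(K-\zeta)^{-1}B(g)=B\big((h-\zeta)^{-1}g\big)-\langle f,(h-\zeta)^{-1}g\rangle\,(K-\zeta)^{-1}Z. \tag{8}$$
Use (8) with $(u,\bar\zeta)$ in place of $(g,\zeta)$, pair with $Z$, and take complex conjugates. The result is
$$\big(B(u),(K-\zeta)^{-1}Z\big)=-G(\zeta)\,\langle u,(h-\zeta)^{-1}f\rangle .$$
Now pair (8) with $B(u)$. ∎

### 2.4 The contradiction

Suppose that $\eta$ is both invariant and $\omega$-normal.

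Choose $q\in(0,\pi)$ such that $q$ and $-q$ are Lebesgue points of $|f|^2$, $f(q)f(-q)\ne0$, and $E:=\varepsilon(q)\ne0$. By condition 1, these $q$ form a set of positive measure. So do the corresponding energies $E$, because $\varepsilon$ is a diffeomorphism on $(0,\pi)$. The numbers $r_\pm=\rho(\pm q)$ are different, because $\beta_+\ne\beta_-$ and $E\ne0$.

For $0<\delta<\min(q,\pi-q)$, put
$$I_\pm=(\pm q-\delta,\pm q+\delta),\qquad m_\pm=\|f1_{I_\pm}\|,\qquad g_\pm=\frac{f1_{I_\pm}}{m_\pm},$$
$$\zeta=E+i\delta,\qquad W=\delta(K-\zeta)^{-1},\qquad s_\delta=\big(B(g_-),WB(g_+)\big).$$

**Step 1: $s_\delta\to0$ as $\delta\downarrow0$.** The unit vectors $g_\pm$ tend weakly to zero, since their supports shrink to points. Also $\|(\rho-r_\pm)g_\pm\|\to0$, since $\rho$ is continuous at $\pm q$. Lemma 1 and (6) therefore give
$$\sup_{X\in\mathcal X,\ \|X\|\le1}\big|\big(X,(R-r_\pm)B(g_\pm)\big)\big|\longrightarrow0. \tag{9}$$
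The formula
$$W=i\delta\int_0^\infty e^{it\zeta}e^{-itK}\,dt$$
shows that $WB(g_+)$ is represented by the element $i\delta\int_0^\infty e^{it\zeta}\alpha_{-t}(B(g_+))\,dt$ of $\mathcal X$, whose operator norm is at most $1$. Likewise $W^*B(g_-)$ is represented by an element of norm at most $1$. Since $R$ commutes with $W$,
$$(r_+-r_-)\,s_\delta=\big((R-r_-)B(g_-),\,WB(g_+)\big)-\big(W^*B(g_-),\,(R-r_+)B(g_+)\big).$$
Both terms tend to zero by (9). Hence $s_\delta\to0$.

**Step 2: $G(E+i\delta)\to0$.** The supports of $g_+$ and $g_-$ are disjoint, so Lemma 2 gives
$$s_\delta=\delta\,G(\zeta)\prod_\pm\frac1{m_\pm}\int_{I_\pm}\frac{|f(k)|^2}{\varepsilon(k)-\zeta}\,dk .$$
On $I_\pm$ we have $|\varepsilon(k)-E|\le\delta$, and thus $\operatorname{Im}(\varepsilon(k)-\zeta)^{-1}\ge1/(2\delta)$. It follows that
$$|s_\delta|\ge|G(E+i\delta)|\,\frac{m_+m_-}{4\delta}.$$
By the choice of $q$,
$$\frac{m_+m_-}{4\delta}\longrightarrow\tfrac12|f(q)f(-q)|>0.$$
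Step 1 now gives $G(E+i\delta)\to0$.

**Step 3: conclusion.** If $(Z,Z)>0$, then $G$ maps the upper half-plane into itself. Step 2 holds for a set of energies of positive measure, which contradicts boundary uniqueness. Hence
$$0=(Z,Z)=2\lambda^2\eta(Y^2).$$
Since $\lambda\neq0$, the Cauchy–Schwarz inequality gives $\eta(YA)=\eta(AY)=0$ for all $A\in\mathcal O$. Thus $\eta([V,D])=0$ for $D\in M_d$. Invariance gives $\eta([H_S+V,D])=0$, so $\eta([H_S,D])=0$.

The density matrix $\sigma$ of $\eta|_{M_d}$ therefore commutes with $H_S$ and satisfies $Y\sigma=0$. Its range is a nonzero $H_S$-invariant subspace of $\ker Y$, so it contains an eigenvector of $H_S$. This contradicts condition 2 and proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1 The standard equilibrium setting

Let $\nu(x)=(1+e^{\beta x})^{-1}$, so that $\rho=\nu(h)$, and let $\tilde h=h\oplus(-h)$. Put
$$\mathcal H=M_d\otimes\mathcal F(\mathfrak h\oplus\mathfrak h),$$
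where $M_d$ carries the Hilbert–Schmidt inner product. On this Fock space, write $c(u)$ for the annihilation operators, $\Omega$ for the vacuum, $N$ for the number operator, and $\Pi=(-1)^N$. For $D\in M_d$, let $D_l$ and $D_r$ denote left and right multiplication by $D$.

The Araki–Wyss representation [AW] is
$$\pi_\beta(D)=D_l,\qquad \pi_\beta(a(g))=c\big(\sqrt{1-\rho}\,g\oplus0\big)+c^*\big(0\oplus\sqrt\rho\,\bar g\big).$$
It is the GNS representation of $\omega_S\otimes\omega_\rho$ for every faithful $\omega_S$. Put
$$F=f\oplus\bar f,\qquad g_1=\sqrt{1-\nu(\tilde h)}\,F,\qquad g_2=\sqrt{\nu(\tilde h)}\,F.$$
The standard Liouvillean (see [JP]) is $L=L_0+V_l-V_r$, where
$$L_0=(H_S)_l-(H_S)_r+d\Gamma(\tilde h),$$
$$V_l=\lambda Y_l\big(c(g_1)+c^*(g_1)\big),\qquad V_r=\lambda Y_r\Pi\big(c(g_2)-c^*(g_2)\big).$$
Here $V_l=\pi_\beta(V)$, and $V_r$ is its modular conjugate.

We use the following facts from the general theory of bounded perturbations of KMS states [BR, §5.4.1; DJP1]. They hold for every $\lambda$.

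* The group $e^{itL}$ implements $\alpha_t$ in the representation $\pi_\beta$.
* There is a unit vector $\Omega_V\in\ker L$, cyclic and separating for $\pi_\beta(\mathcal O)''$, whose vector state $\omega_V$ is $(\alpha,\beta)$-KMS.

This gives the first assertion of Theorem B.

For the second, **it suffices to prove $\dim\ker L=1$.** Indeed, let $\phi=Q\Omega_V$ with $Q\in\pi_\beta(\mathcal O)'$. Then
$$\langle\phi,\pi_\beta(\alpha_t(A))\phi\rangle=\langle Q^*Q\Omega_V,e^{itL}\pi_\beta(A)\Omega_V\rangle .$$
If $\ker L=\mathbb C\Omega_V$, the mean ergodic theorem shows that the time average tends to $\|\phi\|^2\omega_V(A)$. Such vectors $\phi$ are dense, so the convergence extends to all $\omega_V$-normal states.

Below, $C$ and the constants in $O(\cdot)$ depend only on $H_S,Y,a_0,b,\beta_1$. Put $\mu=|\lambda|/v^2$, and assume $0<\mu\le1$.

Suppose that $\dim\ker L\ge2$. For $\psi\in\mathcal H$, let $\psi_0\otimes\Omega$, with $\psi_0\in M_d$, be its vacuum component. We can choose $\psi$ with
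$$L\psi=0,\qquad\|\psi\|=1,\qquad(\psi_0)_{11}=0 .$$
We will show that $1\le C\mu$, which proves the theorem.

### 3.2 A differential equation

On each half-interval $\pm k>0$ of each copy of $\mathfrak h$, use the value of $\tilde h$ as the variable. This identifies $\mathfrak h\oplus\mathfrak h$ with $\bigoplus_{j=1}^4L^2(\Delta_j,dx)$, where the $\Delta_j$ are bounded intervals and $\tilde h$ is multiplication by $x$. The components $F_j$ of $F$ are $f(k)/\sqrt{|\sin k|}$ or its complex conjugate. Let $j=1$ label the first copy with $k>0$, where $x=\varepsilon(k)$.

By (O1), each $F_j$ extended by zero belongs to $H^1(\mathbb R)$. We have $\sum_j\|F_j\|^2\le2b^2$. Since $f'\sin k-\frac12f\cos k=ipf-f\cos k$, we also have
$$\sum_j\|F_j'\|^2=2\int_{-\pi}^{\pi}\frac{|f'\sin k-\frac12f\cos k|^2}{\sin^4k}\,dk\le\frac{8b^2}{v^2}.$$

Define $\mathcal H$-valued functions
$$w_j(x)=F_j(x)\Big(\sqrt{1-\nu(x)}\,Y_l-\sqrt{\nu(x)}\,Y_r\Pi\Big)\psi,\qquad \hat w_j(s)=\int e^{-isx}w_j(x)\,dx .$$
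The derivatives of $\sqrt\nu$ and $\sqrt{1-\nu}$ are bounded by $\beta_1/2$. Plancherel's theorem therefore gives
$$\int(1+s^2)\|\hat w_j(s)\|^2\,ds\le \frac{C}{v^2}. \tag{10}$$
In particular, $\hat w_j$ is integrable.

Let $L'=L_0-V_l-V_r$. This operator is self-adjoint on $D(L_0)=D(L)$. Each $c(u)$ preserves that domain, because $\tilde h$ is bounded. On this domain, the anticommutation relations give the pull-through formula
$$c(u)L=L'c(u)+c(\tilde hu)+\lambda\big(\langle u,g_1\rangle Y_l-\langle u,g_2\rangle Y_r\Pi\big).$$

Let $u_{j,s}$ equal $e^{isx}$ in the $j$th summand and zero in the others. Put $\xi_j(s)=c(u_{j,s})\psi$, so that $\xi_j'(s)=-ic(\tilde hu_{j,s})\psi$. Applying the pull-through formula to $\psi$ yields
$$\frac d{ds}\Big(e^{-isL'}\xi_j(s)\Big)=i\lambda\,e^{-isL'}\hat w_j(s). \tag{11}$$

As $s\to\pm\infty$, the vectors $u_{j,s}$ have constant norm and tend weakly to zero. Hence $c(u_{j,s})\to0$ strongly, as one checks on finite wedge products. Thus $\xi_j(s)\to0$ at both ends.

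Integrate (11) over a half-line, and then over the whole line. Since $\lambda\neq0$, we get
$$\|\xi_j(\pm s)\|\le|\lambda|\int_s^\infty\|\hat w_j(\pm t)\|\,dt\qquad(s\ge0), \tag{12}$$
$$\int_{\mathbb R}e^{-isL'}\hat w_j(s)\,ds=0. \tag{13}$$

### 3.3 The component orthogonal to the vacuum is small

Define the bounded linear map $T_j:L^2(\Delta_j)\to\mathcal H$ by $T_ju=c(\bar u)\psi$. Then $\sum_j\|T_j\|_{\rm HS}^2=\|N^{1/2}\psi\|^2$, where both sides may a priori be infinite.

For $\phi\in\mathcal H$, Plancherel's theorem gives $\int|\langle\phi,\xi_j(s)\rangle|^2ds=2\pi\|T_j^*\phi\|^2$. Summing over an orthonormal basis of $\mathcal H$ and over $j$, we find
$$\|N^{1/2}\psi\|^2=\frac1{2\pi}\sum_j\int\|\xi_j(s)\|^2\,ds .$$
Hardy's inequality [HLP, Theorem 328] states that, for $y\ge0$,
$$\int_0^\infty\Big(\int_s^\infty y(t)\,dt\Big)^2ds\le4\int_0^\infty s^2y(s)^2\,ds .$$
Together with (12) and (10), it gives
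$$1-\|\psi_0\|^2\le\|N^{1/2}\psi\|^2\le \frac{C\lambda^2}{v^2}\le C\mu. \tag{14}$$

### 3.4 The vacuum component is small

We have $\|V_l\|+\|V_r\|\le C|\lambda|$, so $\|L_0\psi\|\le C|\lambda|$. The vacuum component of $L_0\psi$ is $[H_S,\psi_0]\otimes\Omega$. Since the $E_n$ are distinct,
$$(\psi_0)_{mn}=O(|\lambda|)\qquad(m\ne n). \tag{15}$$

For the diagonal entries we use (13). Duhamel's formula gives
$$\|e^{-isL'}-e^{-isL_0}\|\le\min(2,C|\lambda s|).$$
By (13), the Cauchy–Schwarz inequality and (10),
$$\Big\|\int e^{-isL_0}\hat w_1(s)\,ds\Big\|\le\frac Cv\Big(\int\min\big(2/|s|,\,C|\lambda|\big)^2ds\Big)^{1/2}\le \frac{C|\lambda|^{1/2}}{v}=C\sqrt\mu .$$

Fix $n\ge2$ and put $x=E_n-E_1>0$. Pair the integral on the left with the unit vector $|\varphi_1\rangle\langle\varphi_n|\otimes\Omega$, which is an eigenvector of $L_0$ with eigenvalue $-x$. Fourier inversion gives
$$|F_1(x)|\,\Big|\sqrt{1-\nu(x)}\,(Y\psi_0)_{1n}-\sqrt{\nu(x)}\,(\psi_0Y)_{1n}\Big|\le C\sqrt\mu .$$
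Here $|F_1(x)|\ge a_0$ by (O3), and $1-\nu(x)\ge\frac12$. By (15) and $(\psi_0)_{11}=0$,
$$(Y\psi_0)_{1n}=Y_{1n}(\psi_0)_{nn}+O(|\lambda|),\qquad(\psi_0Y)_{1n}=O(|\lambda|).$$
Since $Y_{1n}\ne0$ and $|\lambda|\le\sqrt\mu$, we conclude that $(\psi_0)_{nn}=O(\sqrt\mu)$. With (15), this gives $\|\psi_0\|^2\le C\mu$.

Adding (14) yields $1\le C\mu$, which is false when $\mu<\kappa:=\min(1,1/C)$. Hence $\dim\ker L=1$ for $0<|\lambda|<\kappa v^2$, and Theorem B follows. ∎
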